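\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}\newcommand{\CV}{\mathcal V}
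\newcommand{\CW}{\mathcal W}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\operatorname{e}}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title[Integer dilations and a sieve for arbitrary moduli]{Erd\H os's integer dilation approximation problem and a sieve for arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CA\subset\R_{\ge2}$ satisfy $|n\alpha-\beta|\ge1$ for all distinct $\alpha,\beta\in\CA$ and all $n\in\N$. Erd\H os asked in 1948 whether $\sum_{\alpha\in\CA}1/(\alpha\log\alpha)$ must converge. We prove that if every $\alpha\in\CA$ is a rational number of height at most $\alpha^B$, then the sum over $\alpha\le x$ is $O_\eta((\log B)(\log\log x)^\eta)$ for each $\eta>0$. Without the restriction on heights, we show that the sum can be almost as large as $\log\log\log x$. The upper bound combines GCD graphs with a fundamental lemma of sieve theory in which the moduli and the residue classes are arbitrary.
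\end{abstract}

\maketitle

\section{Introduction}

A set of positive integers is \emph{primitive} if none of its members divides another. The subject of this paper is the following analogue for real numbers.

\begin{dfn}[Separated set]
A set $\CA\subset\R_{\ge2}$ is \emph{separated} if $|n\alpha-\beta|\ge1$ whenever $n\in\N$ and $\alpha,\beta$ are distinct elements of $\CA$.
\end{dfn}

Erd\H os \cite{Erd35} and Behrend \cite{Be} showed in 1935 that a primitive set $\CA\subset\Z_{\ge2}$ satisfies, respectively,
\begin{equation}\label{eq:erdos}
\sum_{\alpha\in\CA}\frac1{\alpha\log\alpha}<\infty
\end{equation}
and
\begin{equation}\label{eq:behrend}
\sum_{\alpha\in\CA,\ \alpha\le x}\frac1\alpha\ll\frac{\log x}{\sqrt{\log\log x}}.
\end{equation}
The integer dilation approximation problem of Erd\H os \cite{Erd48} consists of two questions about separated sets. Does \eqref{eq:erdos} still hold? Is the sum in \eqref{eq:behrend} at least $o(\log x)$?

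Haight \cite{Ha} answered the second question affirmatively for sets without rational ratios. The general case was settled by Koukoulopoulos, Lamzouri and Lichtman \cite{KLL}, and the core of their argument is an estimate for sets of rationals whose heights are polynomially bounded. For the partial sums of \eqref{eq:erdos}, their theorem improves the trivial bound $O(\log\log x)$ to $o(\log\log x)$, with no rate. They suggest that \eqref{eq:erdos} might be accessible for suitable sets of rationals. The first question is also recorded in \cite{ABL} as one that the Markov chain method for primitive sets does not reach.

Our main result establishes \eqref{eq:erdos}, up to a factor $(\log\log x)^{o(1)}$, for all separated sets of rationals of polynomial height. For a reduced fraction $a/q>0$, we write $H(a/q)=\max\{a,q\}$.

\begin{maintheorem}\label{thm:upper}
Let $\eta>0$, $B\ge2$ and $x\ge16$. If $\CA\subset\Q$ is separated and $H(\alpha)\le\alpha^B$ for all $\alpha\in\CA$, then
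\[
\sum_{\alpha\in\CA,\ \alpha\le x}\frac1{\alpha\log\alpha}\ll_\eta(\log B)(\log\log x)^\eta .
\]
\end{maintheorem}

In the language of Diophantine approximation, this reads as follows.

\begin{corollary}
Let $\CA\subset\Q_{\ge16}$ satisfy $H(\alpha)\le\alpha^{O(1)}$ for $\alpha\in\CA$, and suppose that
\[
\sum_{\alpha\in\CA}\frac1{\alpha\log\alpha\,(\log\log\alpha)^\eta}=\infty
\]
for some $\eta>0$. Then, for each $\eps>0$, infinitely many pairs of distinct $\alpha,\beta\in\CA$ satisfy $|n\alpha-\beta|<\eps$ with some $n\in\N$.
\end{corollary}

\begin{proof}
If not, we obtain a separated set by deleting finitely many elements and multiplying the rest by an integer $\ge1/\eps$. Theorem \ref{thm:upper} with exponent $\eta/2$ and partial summation then show that the series converges.
\end{proof}

\begin{rem*}
(a) A set as in Theorem \ref{thm:upper} has at most $x/(\log\log x)^{1-\eta}$ elements up to $x$, for arbitrarily large $x$. The exponent $1$ is optimal, because there are primitive sets with counting function $x/(\log\log x)^{1+o(1)}$ \cite{AKS}. A full analogue of \eqref{eq:behrend} would only give the exponent $1/2$.

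(b) By splitting according to the dyadic size of $\log H(\alpha)/\log\alpha$, we see that \emph{every} separated set $\CA\subset\Q$ satisfies
\[
\sum_{\alpha\in\CA,\ \alpha\le x}\frac1{\alpha\log H(\alpha)}\ll_\eta(\log\log x)^\eta .
\]
\end{rem*}

Our second result limits what can hold when the heights are slightly larger. In particular, \eqref{eq:erdos} itself then fails.

\begin{maintheorem}\label{thm:lower}
Let $\psi(x)$ be a positive function tending to $0$ as $x\to\infty$. There is a separated set $\CA\subset\Q$, with $\log H(\alpha)=(\log\alpha)^{1+o(1)}$ for $\alpha\in\CA$, such that
\[
\sum_{\alpha\in\CA,\ \alpha\le x}\frac1{\alpha\log\alpha}\ge\psi(x)\log\log\log x
\]
for arbitrarily large $x$.
\end{maintheorem}

The main new tool behind Theorem \ref{thm:upper} is a sieve estimate. It requires no coprimality of the moduli and no bound on the number of classes removed.

\begin{maintheorem}[A fundamental lemma for arbitrary moduli]\label{thm:sieve}
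There is an absolute constant $C\ge2$ with the following property. Let $X\ge16$, $r\in\N$ and
\[
D=D(X,r)=X^{C(r\log\log X)^2}.
\]
Let $\CS$ be obtained from $\Z$ by removing any collection of residue classes with moduli at most $X$. Then there are real functions
\[
w^\pm(n)=\sum_{d\le D}\ \sum_{a\in(\Z/d\Z)^*}c^\pm(a/d)\,e^{2\pi ian/d},\qquad |c^\pm(a/d)|\le4,
\]
such that $w^-\le\one_\CS\le w^+$ and the mean value of $w^+-w^-$ is at most $3e^{-r}$.

In particular, if $\CS$ has density $\delta$, then each interval of length $N\ge D^4$ contains $(\delta+O(e^{-r}))N$ elements of $\CS$.
\end{maintheorem}

For prime moduli and bounded sieve dimension, such a statement is the classical fundamental lemma. Helfgott and Radziwi\l\l\ \cite[Section 3]{HR} developed a combinatorial sieve for composite moduli. The closest relative of Theorem \ref{thm:sieve} is Bazzi's theorem \cite{Ba} that bounded independence fools DNF formulas. The analogue of his bound would have $\log D$ of order at least $(\log X)^2$, which is too large for our purpose.

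\subsection{Notation}
For a set $\CA\subset\R_{\ge2}$, we put $S(\CA)=\sum_{\alpha\in\CA}1/(\alpha\log\alpha)$. The mean value of a periodic function $f$ is $\E[f]$, and the density of a periodic set $\CF$ is $\P(\CF)$. The $p$-adic valuation is $\e_p$. The functions $\omega$ and $\Omega$ count prime factors without and with multiplicity. For $t\in\R$, we write $\|t\|$ for the distance from $t$ to $\Z$.

Let $\CP$ be a finite set of primes. We let $\N(\CP)$ and $\Q(\CP)$ be the sets of positive integers and positive rationals composed of primes in $\CP$. We define
\[
\mu_\CP(g)=\frac1g\prod_{p\in\CP}\Big(1-\frac1p\Big),\qquad \mu_\CP(\CU)=\sum_{g\in\CU}\mu_\CP(g).
\]
Thus $\mu_\CP(\N(\CP))=1$. A pair $(v,w)$ is given the weight $\mu_\CP(v)\mu_\CP(w)$.

\subsection{Ideas from the proof}
We cut $\CA$ into blocks. Following Haight, we study the set $\CF$ of real numbers that stay away from all multiples of the earlier blocks. The next block must lie in $\CF$. In \cite{Ha,KLL}, the second moment method is used once, to show that $\rho=\P(\CF)$ tends to $0$. We need much faster decay, and we prove that $\rho$ halves whenever the sum $S$ grows by about $\rho^{-\eta}$.

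As in \cite{Erd35,KLL}, we consider the multiples $n\alpha$ with $n$ free of small prime factors. If they visit $\CF$ with roughly the expected frequency, then a second moment estimate shows that they remove a fair share of $\CF$.

The difficulty lies with those $\alpha$ whose multiples tend to avoid $\CF$. A variance estimate shows that all the rationals with this defect have total weight at most $\rho^{-1-o(1)}$, and we must gain a factor of $\rho$ on this bound. If $g$ is such a rational, then $gp$ can belong to the next block for only a proportion $O(\rho)$ of the primes $p$. We show that this forces the multiples of the defective elements of $\CA$ to outweigh those elements by a factor $\gg1/\rho$. The multiples are defective too, which gives the required gain.

The argument passes several times between the density of $\CF$ and its behaviour at the scale of the next block, which is far shorter than the period of $\CF$. Theorem \ref{thm:sieve} makes this possible.

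\begin{rem*}
We do not obtain Theorem \ref{thm:upper} for arbitrary real sets. Rounding a separated subset of $[2,x]$ to rationals leads to $B\asymp\log x$, where the theorem is trivial. Nor do we decide whether \eqref{eq:erdos} holds for fixed $B$. We expect that it does, and that $\log\log\log x$ is the true maximal order in general.
\end{rem*}

\section{Strategy and main ingredients of the proof of Theorem \ref{thm:upper}}

\subsection{First reductions}
Fix $\eta\in(0,1/1000)$, on which implied constants may depend, and put $L=\log\log x$. We may assume that $\CA\subset[2,x]$, and it is enough to prove that $S(\CA)\ll L^{5\eta}\log B$. Since $\CA$ is $1$-spaced, we have $S(\CA)\ll L$. We may therefore assume that $x$ is large and that $\log B\le L$.

Set $\ell=\lceil L^\eta\rceil$ and $\ell'=3\ell+\lceil\log B\rceil$. Given $i_0\in\{1,\dots,\ell'\}$, define
\[
x_j=\exp\exp(i_0+j\ell'),\qquad z_j=\exp\exp(i_0+j\ell'-\ell),\qquad \CA_j=\CA\cap(x_j^{1/e},x_j].
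\]
Let $J\le L$ be the number of indices $j\ge1$ with $x_j^{1/e}<x$. As $i_0$ varies, the blocks $\CA_1,\dots,\CA_J$ cover all $\alpha\in\CA$ with $\log\log\alpha>\ell'$. The remaining elements contribute $O(\ell')$ to $S(\CA)$. Hence it suffices to fix $i_0$ and show that
\begin{equation}\label{eq:goal}
\sum_{j=1}^JS(\CA_j)\ll L^{4\eta}.
\end{equation}

For $1\le j\le J+1$, we define the \emph{uncovered set}
\[
\CF_j=\big\{t\in\R:\ |t-n\alpha|\ge\tfrac12\ \text{ for all } n\in\Z,\ \alpha\in\CA_1\cup\dots\cup\CA_{j-1}\big\},
\]
and we put $\rho_j=\P(\CF_j)$. The least common multiple $\Pi_j$ of the numerators of these $\alpha$ is a period of $\CF_j$. Those numerators are at most $X_j:=x_{j-1}^B$, and
\begin{equation}\label{eq:gap}
\log z_j\ge e^{2\ell}\log X_j.
\end{equation}
Since $\CA$ is separated,
\begin{equation}\label{eq:inside}
(\alpha-\tfrac12,\alpha+\tfrac12)\subset\CF_j\qquad(\alpha\in\CA_j).
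\end{equation}

\subsection{Rough multiples}
Let $\CP$ be a finite non-empty set of primes and let $\CU\subset\Q(\CP)$ be finite. We define
\[
Z_\CU(t)=\#\big\{(g,n)\in\CU\times\Z:\ |t-ng|<\tfrac12,\ \ p\nmid n\text{ for all }p\in\CP\big\},
\]
so that $\E[Z_\CU]=\mu_\CP(\CU)$. The following estimate places no restriction on the sizes or heights of the elements of $\CU$.

\begin{proposition}[Second moment]\label{prop:moment}
Put $M=\mu_\CP(\CU)$. Uniformly in $\CP$ and $\CU$, we have
\[
\E[Z_\CU(Z_\CU-1)]\le M^2+O\big(\min\{M^{1+\eta},M^{2-\eta}\}\big).
\]
\end{proposition}

For a rational $g>0$ with denominator $q$, we measure how often its rough multiples visit $\CF_j$ by
\[
\rho_j(g)=\frac1{\varphi(N)}\sum_{n\in(\Z/N\Z)^*}\int_{-1/2}^{1/2}\one_{\CF_j}(ng+s)\,ds .
\]
Here $N$ is any positive multiple of $q\Pi_j$; the value does not depend on the choice. Clearly $\rho_j(g)$ is non-increasing in $j$, and
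\begin{equation}\label{eq:invariance}
\rho_j(cg)=\rho_j(g)\qquad\text{if } c\in\N\text{ and }\gcd(c,q\Pi_j)=1.
\end{equation}
Moreover, if $\CP$ contains all prime factors of $\Pi_j$, then
\begin{equation}\label{eq:first}
\E[\one_{\CF_j}Z_\CU]=\sum_{g\in\CU}\mu_\CP(g)\rho_j(g).
\end{equation}

\begin{dfn}[Exposed and shadowed elements]
An element $\alpha\in\CA_j$ is \emph{exposed} if $\rho_j(\alpha)>\rho_j/4$, and \emph{shadowed} otherwise. We write $\CA_j^+$ and $\CA_j^-$ for the sets of exposed and shadowed elements.
\end{dfn}

\subsection{Two further ingredients}
All our uses of Theorem \ref{thm:sieve} are contained in the next lemma.

\begin{lemma}[The uncovered set at short scales]\label{lem:short}
Let $1\le j\le J$.
\begin{enumerate}
\item We have $S(\CA_j)\ll\rho_j+L^{-2}$.
\item Suppose that $\rho_j\ge L^{-2}$, and let $g\in\Q_{>0}$ satisfy $\rho_j(g)\le\rho_j/4$. Then the denominator of $g$ is at most $z_j$, and
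\[
\sum_{z_j<p\le x_j^2,\ gp\in\CA_j}\frac1p\ll\rho_j\ell .
\]
\end{enumerate}
\end{lemma}

The last ingredient says that a set which is sparse in the sense of part (b) has many multiples.

\begin{lemma}[Expansion]\label{lem:expansion}
Let $\CQ$ be a finite set of primes with $\lambda:=\sum_{p\in\CQ}1/p\ge1$. Let $\delta>0$, and let $\CS\subset\N(\CQ)$ satisfy
\[
\sum_{p\in\CQ,\ cp\in\CS}\frac1p\le\delta\lambda\qquad\text{for every } c\in\N(\CQ).
\]
Then, for each $k\in\N$,
\[
\mu_\CQ(\CS)\ll_k(\delta+\lambda^{-k})\,\mu_\CQ\big(\CS\cdot\N(\CQ)\big)+(e/4)^\lambda .
\]
\end{lemma}

\subsection{Deduction of Theorem \ref{thm:upper}}
By Lemma \ref{lem:short}(a), the indices with $\rho_j\le2L^{-2}$ contribute $O(1)$ to \eqref{eq:goal}. Let $\rho\in[L^{-2},1/2]$ be a power of $2$, and suppose that
\[
\CJ=\{1\le j\le J:\ \rho<\rho_j\le2\rho\}
\]
is non-empty. We will prove that
\begin{equation}\label{eq:stage}
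\sum_{j\in\CJ}S(\CA_j^+)\ll\rho^{-2\eta}\qquad\text{and}\qquad\sum_{j\in\CJ}S(\CA_j^-)\ll\rho^{-2\eta}.
\end{equation}
Summing over $\rho$ then gives \eqref{eq:goal}.

\medskip
\emph{Exposed elements.} Fix $j\in\CJ$. Let $\CP$ consist of the primes up to $x_j$, together with those dividing the numerator or denominator of some element of $\CA_j$. Since $B\le\log x_j$, we have $\#\CP\le x_j^3$. By Mertens' theorem, $\mu_\CP(\alpha)\asymp1/(\alpha\log\alpha)$ for $\alpha\in\CA_j$.

Let $c>0$ be a small constant. We have $S(\CA_j^+)\ll\rho$ by Lemma \ref{lem:short}(a), and each single weight $\mu_\CP(\alpha)$ is at most $1/z_j=o(\rho^2)$. So we can choose $\CU\subset\CA_j^+$ whose weight $M=\mu_\CP(\CU)$ satisfies
\[
\rho^{2\eta}S(\CA_j^+)\ll M\le c\rho^{1+2\eta}.
\]
A point of $\CF_j$ at which $Z_\CU\ge1$ does not belong to $\CF_{j+1}$. Also, $\one_{Z\ge1}\ge Z-Z(Z-1)$ for all integers $Z\ge0$. Therefore \eqref{eq:first} and Proposition \ref{prop:moment} give
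\[
\rho_j-\rho_{j+1}\ge\E[\one_{\CF_j}Z_\CU]-\E[Z_\CU(Z_\CU-1)]\ge\frac{\rho M}4-O(M^{2-\eta})\ge\frac{\rho M}8 .
\]
The last step holds for $c$ small enough, because $M^{1-\eta}\le c^{1-\eta}\rho$. The differences $\rho_j-\rho_{j+1}$ with $j\in\CJ$ add up to at most $2\rho$. This proves the first estimate in \eqref{eq:stage}.

\medskip
\emph{Shadowed elements.} Now let $\CP$ be the set of primes up to $x_J^2$, and write $\mu=\mu_\CP$. With $j^*=\max\CJ$, put
\[
\CB=\{g\in\Q(\CP):\ \rho_{j^*}(g)\le\rho/2\}.
\]
Let $\CU\subset\CB$ be finite, with $M=\mu(\CU)\ge1$. By \eqref{eq:first}, the Cauchy--Schwarz inequality and Proposition \ref{prop:moment},
\[
\frac{\rho M}2\le\E\big[\one_{\CF_{j^*}}(M-Z_\CU)\big]\le\big(2\rho\,\E[(Z_\CU-M)^2]\big)^{1/2}\ll(\rho M^{1+\eta})^{1/2}.
\]
Hence $M^{1-\eta}\ll1/\rho$, and so
\begin{equation}\label{eq:B}
\mu(\CB)\ll\rho^{-1-2\eta}.
\end{equation}

For $j\in\CJ$, let $\CQ_j$ and $\CQ_j'$ be the sets of primes in $(z_j,x_j^2]$ and in $(x_j^2,x_J^2]$. By Lemma \ref{lem:short}(b), each $\alpha\in\CA_j^-$ has denominator at most $z_j$, and hence numerator at most $x_j^2$. It therefore factors uniquely as $\alpha=\gamma b$, where $b\in\N(\CQ_j)$ and the rational $\gamma$ is composed of primes $\le z_j$. Let $\Gamma_j$ be the set of $\gamma$ that occur, and for $\gamma\in\Gamma_j$ put
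\[
\CS_{j,\gamma}=\{b\in\N(\CQ_j):\gamma b\in\CA_j^-\},\qquad \kappa_j(\gamma)=\frac1\gamma\prod_{p\le z_j}\Big(1-\frac1p\Big).
\]
For every $\CT\subset\N(\CQ_j)$, we have
\begin{equation}\label{eq:cylinder}
\mu\big(\gamma\cdot\CT\cdot\N(\CQ_j')\big)=\kappa_j(\gamma)\,\mu_{\CQ_j}(\CT).
\end{equation}

By \eqref{eq:invariance}, every $g\in\gamma\cdot\N(\CQ_j\cup\CQ_j')$ satisfies $\rho_j(g)\le\rho_j/4$, and so lies in $\CB$. For fixed $j$ these sets are disjoint. Thus
\begin{equation}\label{eq:kappa}
\sum_{\gamma\in\Gamma_j}\kappa_j(\gamma)\le\mu(\CB).
\end{equation}

We claim that the smaller sets $\CB_{j,\gamma}=\gamma\cdot\CS_{j,\gamma}\cdot\N(\CQ_j\cup\CQ_j')$ are disjoint even as $j$ varies. Otherwise there are $j<j'$ and a relation $\alpha m=\alpha'm'$, in which $\alpha\in\CA_j^-$, $\alpha'\in\CA_{j'}^-$, $m,m'\in\N$, and all prime factors of $m'$ exceed $z_{j'}$. The denominator of $\alpha'/\alpha=m/m'$ divides $m'$. It also divides the product of the denominator of $\alpha'$ and the numerator of $\alpha$, each of which is at most $z_{j'}$. So $\alpha'/\alpha\in\N$, which is impossible in a separated set. This proves the claim.

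Lemma \ref{lem:short}(b), applied to $g=\gamma c$, shows that $\CS_{j,\gamma}$ satisfies the hypothesis of Lemma \ref{lem:expansion} with $\CQ=\CQ_j$, $\lambda=\ell+O(1)$ and $\delta\ll\rho$. We take $k=\lceil2/\eta\rceil$, so that $\lambda^{-k}\ll L^{-2}\le\rho$. Using \eqref{eq:cylinder}, we obtain
\[
S(\CA_j^-)\asymp\sum_{\gamma\in\Gamma_j}\kappa_j(\gamma)\,\mu_{\CQ_j}(\CS_{j,\gamma})\ll\sum_{\gamma\in\Gamma_j}\big(\rho\,\mu(\CB_{j,\gamma})+L^{-3}\kappa_j(\gamma)\big).
\]
We sum over $j\in\CJ$. By the claim, \eqref{eq:kappa} and \eqref{eq:B}, the total is $\ll(\rho+L^{-2})\mu(\CB)\ll\rho^{-2\eta}$. This proves the second estimate in \eqref{eq:stage}.\qed

\medskip
The remaining sections supply the missing proofs:
\begin{itemize}
\item Section \ref{sec:sieve} proves Theorem \ref{thm:sieve}, and Section \ref{sec:short} deduces Lemma \ref{lem:short}.
\item Section \ref{sec:moment} proves Proposition \ref{prop:moment}.
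\item Section \ref{sec:expansion} proves Lemma \ref{lem:expansion}.
\item Section \ref{sec:lower}, which is independent of the others, proves Theorem \ref{thm:lower}.
\end{itemize}

\section{A fundamental lemma for arbitrary moduli}\label{sec:sieve}

We work with real functions on $\Z/\Pi\Z$, where $\Pi$ is the least common multiple of the integers up to $X$. We use the inner product $\langle u,v\rangle=\E[uv]$. A function has \emph{degree at most $k$} if it is a linear combination of additive characters of order at most $e^k$. Degrees are subadditive under multiplication.

We will construct a function $g$ of low degree which equals $1$ on $\CS$ and is small in mean square elsewhere. The use of $g^2$ as a majorant, and the assignment of each removed point to one class containing it, are familiar from the proofs of Bazzi \cite{Ba} and Razborov \cite{Ra}. The gain comes from a maximal inequality that treats all the moduli at once.

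Put
\[
W=\log X,\qquad m=\lfloor W/\log2\rfloor,\qquad H=\sum_{i\le m}\frac1i,\qquad\Delta=1000(r+1)H^2W.
\]

\begin{lemma}[Maximal inequality]\label{lem:maximal}
Let $0\le k\le2r\Delta$. There are self-adjoint operators $R_q$, for $1\le q\le X$, with the following properties.
\begin{enumerate}
\item $R_q$ commutes with multiplication by any $q$-periodic function.
\item $R_qu$ has degree at most $k+2\Delta$, and $R_qu=u$ if $u$ has degree at most $k$.
\item For each $u$ there are functions $G_0,\dots,G_m\ge0$ such that
\[
\max_{q\le X}|R_qu|\le\sum_jG_j,\qquad\|G_j\|_2\le11^{-j}\|u\|_2,
\]
and each $G_j^2$ has degree at most $2k+4\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard cut-off (cf.~\cite[Section 1.3]{Ho}). Let $\phi$ be the convolution of $\one_{(-\infty,k]}$ with the uniform probability densities on the intervals $[0,\Delta/(iH)]$, $1\le i\le m$. Then $\phi=1$ on $(-\infty,k]$ and $\phi=0$ on $[k+\Delta,\infty)$. For a character $\chi$ of order $d$, define
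\[
R_q\chi=\phi\Big(\log\frac d{\gcd(d,q)}\Big)\chi .
\]
The multiplier is real and is the same for $\chi$ and $\bar\chi$. It depends only on $\chi^q$, whose order is $d/\gcd(d,q)$. This gives (a). Part (b) follows from $\log q\le W\le\Delta$.

For (c), let $\CD(n)$ be the set of prime powers $\pi>1$ dividing $n$. Thus $\sum_{\pi\in\CD(n)}\Lambda(\pi)=\log n$, where $\Lambda$ is von Mangoldt's function. For a set $P$ of prime powers, write $\Lambda(P)=\prod_{\pi\in P}\Lambda(\pi)$. Then
\begin{equation}\label{eq:symmetric}
\sum_{P\subset\CD(n),\ \#P=j}\Lambda(P)\le\frac{(\log n)^j}{j!}.
\end{equation}
From now on, $P$ runs over the sets contained in $\CD(q)$ for at least one $q\le X$. In particular, $\#P\le m$.

Let $\nabla_\pi\phi(t)=\phi(t-\Lambda(\pi))-\phi(t)$ and $\nabla_P=\prod_{\pi\in P}\nabla_\pi$. Applying $\nabla_\pi$ to the $i$-th uniform density produces a function of $L^1$-norm at most $2iH\Lambda(\pi)/\Delta$. If $\#P=j$, we let the $j$ differences act on the first $j$ densities, and find that
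\begin{equation}\label{eq:differences}
|\nabla_P\phi|\le\Lambda(P)\,j!\,(2H/\Delta)^j .
\end{equation}

For $\chi$ of order $d$, define $T_P\chi=\one_{P\subset\CD(d)}\,\nabla_P\phi(\log d)\,\chi$. This vanishes unless $\log d\le K:=k+2\Delta$. Expanding the product of the shifts $1+\nabla_\pi$ over $\pi\in\CD(d)\cap\CD(q)$ gives
\[
R_q=\sum_{P\subset\CD(q)}T_P .
\]
We now set
\[
G_j=\bigg(\frac{W^j}{j!}\sum_{\#P=j}\frac{(T_Pu)^2}{\Lambda(P)}\bigg)^{1/2}.
\]
Then $G_j^2$ has degree at most $2K$. By \eqref{eq:symmetric} and Cauchy--Schwarz, $|R_qu|\le\sum_jG_j$ for every $q\le X$. Finally, Parseval's identity, \eqref{eq:differences} and \eqref{eq:symmetric} with $n=d$ yield
\[
\E[G_j^2]\le\frac{W^j}{j!}\cdot j!^2\Big(\frac{2H}\Delta\Big)^{2j}\cdot\frac{K^j}{j!}\,\|u\|_2^2=\Big(\frac{4H^2WK}{\Delta^2}\Big)^j\|u\|_2^2 .
\]
Since $K\le2(r+1)\Delta$, the ratio in the last bracket is at most $1/125$.
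\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Let $f=1-\one_\CS$. Write $f=\sum_\gamma f_\gamma$, where $\gamma$ runs over the removed classes and $f_\gamma$ is the indicator function of a subset of $\gamma$. Let $q(\gamma)\le X$ be the modulus of $\gamma$.

Suppose that $g$ has degree at most $k\le2r\Delta$. With the operators of Lemma \ref{lem:maximal}, put
\[
h=\sum_\gamma R_{q(\gamma)}(f_\gamma g).
\]
By (a), the summand indexed by $\gamma$ is supported on $\gamma$. Hence $fh=h$. By (b), the degree of $h$ is at most $k+2\Delta$, and
\[
\langle h,fg\rangle=\langle h,g\rangle=\sum_\gamma\langle f_\gamma g,R_{q(\gamma)}g\rangle=\|fg\|_2^2 .
\]
By (c),
\[
\|h\|_2^2=\sum_\gamma\langle f_\gamma g,R_{q(\gamma)}h\rangle\le\E\Big[|fg|\max_{q\le X}|R_qh|\Big]\le1.1\,\|fg\|_2\|h\|_2 .
\]
Therefore
\[
\|f(g-h)\|_2^2=\|fg-h\|_2^2=\|h\|_2^2-\|fg\|_2^2\le0.21\,\|fg\|_2^2 .
\]
Starting with $g=1$, we replace $g$ by $g-h$ a total of $r$ times. We reach a function $g$ of degree at most $2r\Delta$ such that $g=1$ on $\CS$ and $\|fg\|_2^2\le e^{-r}$. In particular, $\one_\CS=g^2-fg^2$.

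It remains to majorize $fg^2$. Apply Lemma \ref{lem:maximal} with $k=2r\Delta$ and $u=fg$. On a removed class $\gamma$, the functions $g$ and $fg$ agree. By (a) and (b), we have $g=R_{q(\gamma)}g=R_{q(\gamma)}(fg)$ on $\gamma$. Consequently,
\[
fg^2\le\Big(\sum_jG_j\Big)^2\le\Psi:=2\sum_j2^jG_j^2,\qquad\E[\Psi]\le3e^{-r}.
\]
We take $w^+=g^2$ and $w^-=g^2-\Psi$. Their degrees are at most $4(r+1)\Delta\ll(r\log\log X)^2\log X$. The functions $g^2$ and $\Psi$ are non-negative with mean at most $2$, so their Fourier coefficients have modulus at most $2$. This proves the first assertion.

Now let $N\ge0$, and let $\nu$ be a finite measure on $\Z$ such that $|\nu(a+d\Z)-N/d|\le\vartheta$ for all $a$ and all $d\le D$. Each of $w^\pm$ involves at most $D^2$ characters. Integrating $w^\pm$ against $\nu$, we find that
\begin{equation}\label{eq:nu}
\nu(\CS)=N\big(\delta+O(e^{-r})\big)+O(D^3\vartheta).
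\end{equation}
The assertion about intervals is the case $\vartheta=1$, since $D\ge e^r$.
\end{proof}

\section{Proof of Lemma \ref{lem:short}}\label{sec:short}

Put
\[
r=\lceil L^2\rceil,\qquad X=X_j,\qquad D=D(X,r),\qquad X'=D^{12},\qquad D'=D(X',r).
\]
Then $\log D'\ll L^{12}\log X$. Since $x$ is large, \eqref{eq:gap} gives $(D')^8\le z_j$.

\begin{lemma}\label{lem:real}
Let $\nu$ be a probability measure on $\R$ such that $\big|\nu(I+d\Z)-|I|/d\big|\le D^{-5}$ for all $d\le D$ and all intervals $I$ of length $|I|\le1$. Then $\nu(\CF_j)=\rho_j+O(e^{-r})$.
\end{lemma}

\begin{proof}
The boundary points of $\CF_j$ lie in $\bigcup_{q\le X}\frac1{2q}\Z$. So we may partition $[0,1)$ into $O(X^2)$ points and open intervals $I$, on each of which the set $\CS_I=\{n\in\Z:n+s\in\CF_j\}$ does not depend on $s\in I$. The complement of $\CS_I$ is a union of residue classes whose moduli are numerators of elements of the earlier blocks, and hence at most $X$.

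Apply \eqref{eq:nu} to $\CS_I$ and the measure $n\mapsto\nu(n+I)$, with $N=|I|$ and $\vartheta=D^{-5}$. Summing over $I$ gives $\nu(\CF_j)=\rho_j+O(e^{-r}+X^2D^{-2})$, which suffices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
(a) For $T\ge z_j$, Lemma \ref{lem:real} applies to the uniform measure on $[0,T+1]$. The intervals in \eqref{eq:inside} are disjoint, so $\#(\CA_j\cap[0,T])\ll(\rho_j+e^{-r})T$. Partial summation finishes the proof.

\medskip
(b) Let $q$ be the denominator of $g$, and suppose first that $q>D^{11}$. Fix $s$, and let $\nu$ be the distribution of $ng+s$, where $n$ is uniform among the integers in $[1,N]$ coprime to $N=q\Pi_j\lfloor D\rfloor!$.

For $d\le D$, the number $ng/d$ is distributed modulo $1$ uniformly over the reduced fractions with a certain denominator $q'\ge q$. By M\"obius inversion, these fractions have discrepancy $O(2^{\omega(q')}/\varphi(q'))=O(q^{-1/2})$, which is less than $D^{-5}$. So Lemma \ref{lem:real} applies. Integrating over $s$, we obtain $\rho_j(g)=\rho_j+O(e^{-r})$, contrary to our hypotheses. Thus $q\le D^{11}\le z_j$.

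Next, fix $s\in(-\frac12,\frac12)$ and consider
\[
\CS=\{n\in\Z:\ ng+s\in\CF_j,\ \ p\nmid n\text{ for all }p\le X'\}.
\]
Its complement is a union of residue classes with moduli at most $\max\{qX,X'\}=X'$. Its density is $\delta=\sigma(s)\prod_{p\le X'}(1-1/p)$, where $\sigma(s)$ is the proportion of reduced classes $n$ modulo $q\Pi_j$ with $ng+s\in\CF_j$. Note that the integral of $\sigma$ over $(-\frac12,\frac12)$ is $\rho_j(g)$.

Let $z_j\le P\le x_j^2$, and let $m\le P^{1/2}$ have no prime factor $\le X'$. The set $\{n:mn\in\CS\}$ is of the same kind as $\CS$, and it has the same density. Since $P/m\ge(D')^4$, Theorem \ref{thm:sieve} gives
\[
\#\{n\in\CS\cap(P,2P]:\ m\mid n\}=\frac Pm\big(\delta+O(e^{-r})\big).
\]
We sift $\CS\cap(P,2P]$ by the primes in $(X',P^{1/4}]$. Selberg's upper bound sieve shows that the number of primes in this set is
\[
\ll\delta P\,\frac{\log X'}{\log P}+Pe^{-r}\sum_{m\le P^{1/2}}\frac{3^{\omega(m)}}m\ll\frac P{\log P}\big(\sigma(s)+L^{-2}\big),
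\]
where we used $\log P\ll e^L$ and $r\ge L^2$.

By \eqref{eq:inside}, a prime $p>z_j$ with $gp\in\CA_j$ belongs to $\CS$ for every choice of $s$. Integrating over $s$, we conclude that there are $O(\rho_jP/\log P)$ such primes in $(P,2P]$. Summing over dyadic ranges completes the proof.
\end{proof}

\section{GCD graphs and the proof of Proposition \ref{prop:moment}}\label{sec:moment}

Throughout this section, $\mu=\mu_\CP$ and $M=\mu(\CU)$. For $v,w\in\Q_{>0}$, define
\[
[v,w]=\prod_pp^{-\min\{\e_p(v),\e_p(w)\}},\qquad\Sigma(v)=\sum_{p:\ \e_p(v)\ne0}p^{-\eta/2}.
\]
The first quantity is the bracket of \cite{KLL}. We follow the plan of Koukoulopoulos, Maynard and Yang \cite{KMY}: an overlap estimate with a power saving is combined with a GCD graph estimate whose exponent is close to $2$.

\subsection{The overlap estimate}

\begin{lemma}\label{lem:overlap}
We have
\[
\E[Z_\CU(Z_\CU-1)]\le M^2+O\bigg(\sum_{v,w\in\CU,\ [v,w]>1}\mu(v)\mu(w)\frac{e^{3\Sigma(v/w)}}{[v,w]^{1-\eta/2}}\bigg).
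\]
\end{lemma}

\begin{proof}
The points $ng$ in the definition of $Z_\CU$ are distinct. Thus $Z_\CU(Z_\CU-1)$ counts ordered pairs of distinct points. Fix $v,w\in\CU$ and put $R=[v,w]$, so that $v=s/R$ and $w=t/R$ with coprime $s,t\in\N(\CP)$.

Let $h\ne0$ be an integer. The solutions of $sn-tn'=h$ form a one-parameter family, in which consecutive points $nv$ are $st/R=Rvw$ apart. By the Chinese remainder theorem, the proportion of solutions with $nn'$ free of primes from $\CP$ is $\mathfrak S(h)\prod_{p\in\CP}(1-1/p)^2$, where
\[
\mathfrak S(h)=\prod_{p\mid st}\frac{p}{p-1}\big(1-\one_{p\mid h}\big)\prod_{p\in\CP,\ p\nmid st}\Big(1-\frac1{(p-1)^2}+\frac{p\,\one_{p\mid h}}{(p-1)^2}\Big).
\]
Hence the pair $(v,w)$ contributes
\begin{equation}\label{eq:pair}
\mu(v)\mu(w)\cdot\frac1R\sum_{0<|h|<R}\mathfrak S(h)\Big(1-\frac{|h|}R\Big)
\end{equation}
to the mean value. This vanishes if $R\le1$.

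Expand the product as $\mathfrak S(h)=\sum_{d\mid h}\xi(d)$. Each local factor has mean value $1$, so $\sum_d\xi(d)/d=1$. In addition,
\[
\sum_d\frac{|\xi(d)|}{d^{\eta/2}}\ll\prod_{p\mid st}\frac p{p-1}\big(1+p^{-\eta/2}\big)\le e^{3\Sigma(v/w)}.
\]
For every $d\in\N$, we have
\[
\frac1R\sum_{0<|h|<R,\ d\mid h}\Big(1-\frac{|h|}R\Big)=\frac1d+O\Big(\min\Big\{\frac1R,\frac1d\Big\}\Big),
\]
and the minimum is at most $R^{-1+\eta/2}d^{-\eta/2}$. Inserting these estimates into \eqref{eq:pair} proves the lemma.
\end{proof}

\subsection{Pairs with a given bracket}
GCD graphs were introduced by Koukoulopoulos and Maynard \cite{KM}. We need the version for rational vertices from \cite{KLL}, which builds on \cite{KMY} and on ideas from \cite{GW,HVW}. We use it in the following form.

\begin{lemma}[{\cite[Propositions 7.11--7.13 and Lemma 5.9]{KLL}}]\label{lem:KLL}
Let $\theta\in(2,2.01)$ and $A\ge1$, and let $\CE\subset\CU^2$ be non-empty. There are sets $\CV,\CW\subset\CU$, a non-empty set of edges $\CE'\subset\CE\cap(\CV\times\CW)$, and numbers $N_1,N_2\in\Q_{>0}$ such that the following hold, where $\delta=\mu(\CE')/(\mu(\CV)\mu(\CW))$.
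\begin{enumerate}
\item For all $(v,w)\in\CE'$ and all primes $p$, we have $\e_p(v/N_1)\e_p(w/N_2)\le0$. Both factors vanish if $\e_p(N_1)\ne\e_p(N_2)$.
\item In the graph $(\CV,\CW,\CE')$, the neighbourhood of each vertex has at least $\delta/2$ times the weight of the opposite side.
\item If $u$ is the number of primes with $\e_p(N_1)\ne\e_p(N_2)$, then
\[
\delta^\theta\mu(\CV)\mu(\CW)\prod_pp^{|\e_p(N_1/N_2)|}\gg_{\theta,A}e^{Au}\mu(\CE)^\theta M^{2-2\theta}.
\]
\end{enumerate}
\end{lemma}

To match this with the terminology of \cite{KLL}, apply the three propositions in turn, as at the start of \cite[Section 8]{KLL}, with their parameter $M$ equal to $e^A$. The outcome is a maximal, exact and structured GCD graph $G_2$. For $p$ in its set of primes, put $\e_p(N_1)=f_2(p)$ and $\e_p(N_2)=g_2(p)$. For $p\in\mathcal R(G_2)$, let both valuations be $k_p$, and for all other primes let both be $0$. Then (a) follows from exactness and structure, (b) from maximality, and (c) is the inequality between the qualities.

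\begin{lemma}\label{lem:gcd}
Let $R\ge1$, $k\ge0$ and $\CE=\{(v,w)\in\CU^2:\ R<[v,w]\le2R,\ \Sigma(v/w)\ge k\}$. Then
\[
\mu(\CE)\ll e^{-4k/\eta}R^{1-\eta}M^{1+\eta}.
\]
\end{lemma}

\begin{proof}
We may assume that $\CE\ne\emptyset$. Apply Lemma \ref{lem:KLL} with $\theta=2/(1-\eta)$ and $A=4\theta/\eta$. Property (a) at the primes outside $\CP$ shows that $N_1,N_2\in\Q(\CP)$. Put $N=[N_1,N_2]$, so that the product over primes in (c) equals $N_1N_2N^2$.

For $(v,w)\in\CE'$, write $v/N_1=a/q$ and $w/N_2=b/r$ in lowest terms. Then $a,b\in\N(\CP)$, and (a) gives
\begin{equation}\label{eq:edge}
[v,w]=Nqr,\qquad k\le u+\Sigma(a)+\Sigma(q)+\Sigma(b)+\Sigma(r).
\end{equation}
Fix $w_0\in\CW$, and let $r_0$ be the denominator of $w_0/N_2$. Let $\CE_0$ be the set of edges $(v,w)\in\CE'$ for which $(v,w_0)\in\CE'$ as well. Using (b) twice, we get
\[
\mu(\CE_0)\ge\tfrac14\delta^2\mu(\CV)\mu(\CW)\ge\tfrac14\delta^\theta\mu(\CV)\mu(\CW).
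\]
By \eqref{eq:edge}, the edges in $\CE_0$ satisfy $q\le2R/(Nr_0)$ and $r\le2r_0$.

The function $h(n)=e^{A\Sigma(n)}$ is multiplicative, with $h(p^i)=h(p)=1+O(p^{-\eta/2})$. Therefore
\[
\sum_{n\in\N(\CP)}\mu(n)h(n)\ll1\qquad\text{and}\qquad\sum_{n\le Y}nh(n)\ll Y^2\quad(Y>0).
\]
We have $\mu(v)\mu(w)=qr\,\mu(a)\mu(b)/(N_1N_2)$. Summing over $a,b,q,r$ and using \eqref{eq:edge}, we obtain
\[
e^{A(k-u)}\mu(\CE_0)\ll\frac1{N_1N_2}\Big(\frac R{Nr_0}\Big)^2r_0^2=\frac{R^2}{N_1N_2N^2}.
\]
Together with (c), this gives $\mu(\CE)^\theta\ll e^{-Ak}R^2M^{2\theta-2}$. The lemma follows on taking $\theta$-th roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
The set $\CE$ of Lemma \ref{lem:gcd} satisfies
\[
\mu(\CE)\ll e^{-4k}R^{1-\eta}\min\{M^{1+\eta},M^{2-\eta}\}.
\]
For $M\ge1$ this is immediate from that lemma. For $M<1$, we take the geometric mean of the lemma and the trivial bound $M^2$, with weights $\eta$ and $1-\eta$. Hence the error term in Lemma \ref{lem:overlap} is
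\[
\ll\min\{M^{1+\eta},M^{2-\eta}\}\sum_{R\in\{1,2,4,\dots\}}\ \sum_{k\ge0}e^{-k}R^{-\eta/2},
\]
and the double sum converges.
\end{proof}

\section{Proof of Lemma \ref{lem:expansion}}\label{sec:expansion}

Write $\mu=\mu_\CQ$, which is a probability measure on $\N(\CQ)$. The mean of $2^{\omega(n)}$ is $\prod_{p\in\CQ}(1+1/p)\le e^\lambda$. So the integers with $\omega(n)>2\lambda$ have measure at most $(e/4)^\lambda$. After discarding them, we may assume that $\omega(b)\le2\lambda$ for all $b\in\CS$.

Let $r(n)$ be the number of tuples $(b,p_1,\dots,p_k)\in\CS\times\CQ^k$ with $n=bp_1\cdots p_k$. Then $r$ is supported on $\CS\cdot\N(\CQ)$, and
\begin{equation}\label{eq:r}
\sum_n\mu(n)r(n)=\lambda^k\mu(\CS),\qquad
\sum_n\mu(n)r(n)^2=\sum_{b\in\CS}\mu(b)\sum_{p_1,\dots,p_k\in\CQ}\frac{r(bp_1\cdots p_k)}{p_1\cdots p_k}.
\end{equation}

Consider a second representation $bp_1\cdots p_k=b'p_1'\cdots p_k'$. Those with $b'=b$ contribute at most $k!\,\lambda^k\mu(\CS)$ to the second sum.

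If $b'\ne b$, then some $p_i$ occurs more often among $p_1,\dots,p_k$ than among $p_1',\dots,p_k'$. It follows that
\[
c=\frac{b\prod_{l\ne i}p_l}{p_1'\cdots p_k'}\in\N(\CQ)\qquad\text{and}\qquad cp_i=b'\in\CS .
\]
Fix $i$, $b$ and the primes $p_l$ with $l\ne i$. There are at most $(2\lambda+k)^k$ tuples $(p_1',\dots,p_k')$ for which $c$ is an integer. For each of them, the admissible primes $p_i$ have reciprocal sum at most $\delta\lambda$. Therefore
\[
\sum_n\mu(n)r(n)^2\le\mu(\CS)\big(k!\,\lambda^k+k\lambda^{k-1}(2\lambda+k)^k\,\delta\lambda\big)\ll_k\lambda^{2k}(\lambda^{-k}+\delta)\,\mu(\CS).
\]
The lemma follows from this bound, the first identity in \eqref{eq:r} and the Cauchy--Schwarz inequality.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Our set is built from batches of slightly perturbed Farey fractions, with denominators that shrink from one batch to the next. The $k$-th batch contributes about $1/k$ to $S$. The multiples of an earlier batch $h$ exclude only a proportion $O(1/\sqrt{hk})$ of its candidates. The sum of these proportions over $h<k$ is bounded, whereas $\sum1/k$ diverges.

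Call a finite set $\CA\subset\Q_{\ge2}$ \emph{extendable} if it is separated and the open periodic set
\[
\CF(\CA)=\{t\in\R:\ |t-n\alpha|>2\text{ for all }n\in\Z,\ \alpha\in\CA\}
\]
is non-empty. The empty set is extendable.

\begin{lemma}\label{lem:extend}
Let $\CA$ be extendable. There is $c_\CA>0$ such that, for every sufficiently large integer $K$, we can find $\CB\subset\Q\cap[\exp\exp(K^3),\exp\exp(K^4)]$ with the following properties:
\begin{enumerate}
\item $\CA\cup\CB$ is extendable;
\item $S(\CB)\ge c_\CA\log K$;
\item $\log\log H(\beta)\le\log\log\beta+\sqrt{\log\log\beta}+2$ for all $\beta\in\CB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants in this proof may depend on $\CA$. Let $\Pi\in\N$ be a period of $\CF(\CA)$, and let $Y\subset\CF(\CA)$ be a closed interval with $0<|Y|\le1$. Put $\sigma=|Y|/(3\Pi)$ and $c=\sqrt\sigma/12$. Choose a prime $P\in[K^2,2K^2]$ and let $N=\Pi P$. For $1\le k\le K+1$, define
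\[
I_k=c\sqrt{N/k},\quad m_k=(K+k)^3,\quad y_k=\exp\exp(m_k),\quad x_k=\exp\exp(m_k+\sqrt{m_k}),
\]
and put $Q_k=\lceil x_k^3\rceil$. Note that $\sqrt K\ll I_k\ll K$ and $y_{k+1}>x_k^{10}$.

Let $\mathcal I_k$ be the set of integers $i\in[I_k,2I_k)$ with $\varphi(i)\ge i/2$. Since $\varphi(i)/i$ has mean value $6/\pi^2>1/2$, we have $\#\mathcal I_k\gg I_k$.

\medskip
\emph{Choice of the numerators.} Fix $k$ and $i\in\mathcal I_k$. Call an integer $b\in[y_k,x_k]$ \emph{good} if
\begin{equation}\label{eq:good}
\gcd(b,i)=1,\qquad\frac{Nb}i\in Y+\Pi\Z,\qquad\Big\|\frac b{Q_h}\Big\|>\frac{18I_hI_k}N\quad\text{for all }h<k.
\end{equation}
The integer $i$ is large and coprime to $P$, and the reduced fractions with denominator $i$ are equidistributed modulo $1$. So the first two conditions hold for at least $\sigma i$ classes modulo $i$. The third condition removes a set of density at most
\[
\sum_{h<k}\Big(\frac{36c^2}{\sqrt{hk}}+\frac1{Q_h}\Big)\le72c^2+o(1)=\frac\sigma2+o(1).
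\]
All the moduli involved are at most $y_k^{1/2}$. Hence each interval $(T,2T]\subset[y_k,x_k]$ contains at least $\sigma T/3$ good integers.

By the Tur\'an--Kubilius inequality, at least $\sigma T/4$ of them also satisfy $\Omega(b)=m_k+O(\sqrt{m_k})$. Summing over dyadic intervals, we see that these integers have $\sum1/(b\log b)\gg\sqrt{m_k}$. By the pigeonhole principle, there is a set $\CS_{k,i}$ of good integers on which $\Omega$ is constant and such that $S(\CS_{k,i})\gg1$. In particular, $\CS_{k,i}$ is primitive.

We define
\[
\gamma_{k,i}=\frac N{i+1/Q_k},\qquad\CB_k=\{\gamma_{k,i}b:\ i\in\mathcal I_k,\ b\in\CS_{k,i}\},\qquad\CB=\bigcup_{k\le K}\CB_k .
\]
Then $\CB_k\subset[y_k,Nx_k]$, and
\begin{equation}\label{eq:close}
|\gamma_{k,i}n-Nn/i|\le1/x_k\qquad(1\le n\le x_k^{3/2}).
\end{equation}

\medskip
\emph{Separation within a batch.} Let $(i,b)\ne(i',b')$ index elements of $\CB_k$, and let $n\in\N$. If $nb>x_k^{3/2}$, then $n\gamma_{k,i}b$ exceeds every element of $\CB_k$ by more than $1$. So assume that $nb\le x_k^{3/2}$.

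If $nb/i=b'/i'$, then $i'\mid i$, because $b'/i'$ is reduced. Since $i,i'\in[I_k,2I_k)$, this forces $i=i'$, and then $b\mid b'$, contrary to primitivity. Hence
\[
\Big|\frac{Nnb}i-\frac{Nb'}{i'}\Big|\ge\frac N{ii'}\ge\frac1{4c^2}>3,
\]
and \eqref{eq:close} gives $|n\gamma_{k,i}b-\gamma_{k,i'}b'|>2$.

\medskip
\emph{Separation between batches.} Let $\beta=\gamma_{k,i}b\in\CB_k$ and put $t=Nb/i$. By \eqref{eq:good} and \eqref{eq:close}, we have $\beta\in\CF(\CA)$ once $K$ is large.

Now let $h<k$ and $i'\in\mathcal I_h$. We have $it/\gamma_{h,i'}=bi'+b/Q_h$, and the fractional part of this number does not depend on $i'$. By \eqref{eq:good}, the distance from $t$ to $\gamma_{h,i'}\Z$ is
\[
\gamma_{h,i'}\Big\|\frac t{\gamma_{h,i'}}\Big\|\ge\frac{\gamma_{h,i'}}i\Big\|\frac b{Q_h}\Big\|>\frac N{6I_hI_k}\cdot\frac{18I_hI_k}N=3 .
\]
Therefore
\[
\CB_k\subset\CF(\CA\cup\CB_1\cup\dots\cup\CB_{k-1}).
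\]
Each element of $\CB_k$ also exceeds all earlier elements by more than $1$. So $\CA\cup\CB$ is separated. It is extendable because $\CF(\CA\cup\CB)$ contains $\CB_{K+1}$. This proves (a).

For (b), we have
\[
S(\CB)\gg\sum_{k\le K}\ \sum_{i\in\mathcal I_k}\frac iN\,S(\CS_{k,i})\gg\sum_{k\le K}\frac{I_k^2}N\gg\log K .
\]
Finally, each $\beta\in\CB_k$ satisfies $\beta\ge y_k$ and $H(\beta)\le Nx_kQ_k\le x_k^5$, which gives (c).
\end{proof}

To prove Theorem \ref{thm:lower}, we start from the empty set and apply Lemma \ref{lem:extend} repeatedly. At each step we take $K$ so large that $x=\exp\exp(K^4)$ satisfies $4\psi(x)\le c_\CA$. The new elements are at most $x$, and they contribute at least $c_\CA\log K\ge\psi(x)\log\log\log x$. The union of all the sets so constructed is separated, and part (c) of the lemma gives the bound on its heights.\qed

\end{document}
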